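\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BX}{\mathcal B(X)}
\newcommand{\OO}{\mathcal O}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\spn}{\operatorname{sp}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\title[Operators without non-trivial invariant closed subsets]
{A short construction of operators without non-trivial invariant closed
subsets on non-reflexive spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grivaux and Roginskaya proved that if $Z$ is a non-reflexive Banach space with
a Schauder basis, every separable space containing a complemented copy of
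$\oplus_{\ell_p}Z$ or $\oplus_{c_0}Z$ supports an operator without non-trivial
invariant closed subsets. We give a short and self-contained proof of this
theorem, in which $Z$ need not have a basis. The operator is obtained from a
direct sum of nilpotent shifts by repeating one elementary finite-rank
perturbation.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $X$ is an infinite-dimensional separable Banach space over
$\K=\R$ or $\C$, and $\BX$ is the algebra of bounded operators on $X$, with the
norm topology. Given $T\in\BX$, call a non-empty closed $T$-invariant set
\emph{non-trivial} if it is neither $\{0\}$ nor $X$. The \emph{Invariant Subset
Problem} asks whether such a set has to exist, and the \emph{Invariant Subspace
Problem} asks for one which is a linear subspace. The first counterexamples to
the latter are those of Enflo \cite{E} and Read \cite{R}. Read went on to find
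counterexamples on $\ell_1$ \cite{R1}, and on $c_0$ and the $\ell_2$-sum of
copies of the James space \cite{R2}. He also solved the subset problem in the
negative, on every separable space in which $\ell_1$ is complemented \cite{R3}.

\smallskip
The smallest invariant closed set containing a vector $x$ is the closure of its
orbit $\Orb(x,T)=\{T^nx\ ;\ n\ge0\}$. A counterexample to the subset problem is
therefore an operator for which all non-zero vectors are \emph{hypercyclic},
that is, have a dense orbit.

\smallskip
Grivaux and Roginskaya \cite[Theorem 1.1]{GR} obtained such operators on a
class of spaces which includes all the concrete spaces just mentioned. Our
purpose is to give a short proof of their theorem, in the following form.

\begin{theorem}\label{main}
Let $Z$ be a non-reflexive Banach space. Suppose that the separable Banach
space $X$ has a complemented subspace isomorphic to $\oplus_{\ell_p}Z$ for some
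$1\le p<+\infty$, or to $\oplus_{c_0}Z$, the sums being countably infinite.
Then some operator $T\in\BX$ has no non-trivial invariant closed subset.
\end{theorem}

The complemented subspace may be $X$ itself. In \cite{GR} the space $Z$ is
assumed in addition to have a Schauder basis.

\smallskip
The proof in \cite{GR} follows Read's method, and prescribes the whole orbit of
one vector. It involves three families of ``working intervals'', called (a),
(b) and (c), a proof of boundedness, modified basis projections, and a tail
estimate in seven cases, part of which is taken from \cite{GR1}. For the
complementary summand it refers to \cite{R2,R3}. The proof below has no
(b)-intervals and no lattice of (c)-intervals. Boundedness is automatic, the
tail estimate is replaced by an exact formula (Lemma \ref{bridge}(b)), and the
complementary summand requires no separate treatment. The only results of
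Banach space theory that we use are the Hahn--Banach theorem and Helly's lemma.

\smallskip
Several ingredients are inherited. Long shifts with weights close to $1$,
division by a polynomial in a nilpotent operator combined with compactness, and
the use of one power of $T$ for each member of a finite net all go back to Read
\cite{R1,R3}. The vectors $g_{i,r}$ of Section \ref{sec3} and the telescoping
argument of Proposition \ref{detect} are adapted from the (a)-part of
\cite[Section 4]{GR}, which in turn builds on \cite{R2}. Fact \ref{james} is a
variant of James' characterization of non-reflexivity \cite{J}, and takes the
place of the theorem of Zippin used in \cite{GR}. The simplification comes from
the perturbation without feedback of Lemma \ref{bridge}, and from arranging the
induction so that no other perturbation is ever needed.

\smallskip
Simplified or modified versions of Read's operator on $\ell_1$ without
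invariant sub\emph{spaces} can be found in \cite[Chapter 12]{BM}, \cite{Si} and
\cite{Sl}. Very recently both problems were solved in the negative on the
Hilbert space: see \cite{C} and the account \cite{T} for subspaces, and
\cite{BCNV,B} for subsets. These constructions also go through nilpotent
approximations and smaller and smaller perturbations. They rest on doubling a
finite-dimensional block and averaging over the two copies, a mechanism which
is not used here, and they do not address the spaces of Theorem \ref{main}.

\smallskip
Section \ref{sec2} describes the perturbation, and makes no use of
non-reflexivity. Theorem \ref{main} is proved in Section \ref{sec3}, and
Section \ref{sec4} contains two comments on the resulting operator.

\section{Perturbations of a direct sum of shifts}\label{sec2}

\subsection{An informal introduction}
Suppose that a functional $\varphi$ vanishes on the orbit of a vector $y$. We
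modify the operator by building a \emph{bridge} from $\varphi$ to $y$: the
scalar $\varphi(x)$ is written at the beginning of a long shift which has not
been used yet, travels along it, and comes out as the vector $\varphi(x)y$. If
the shift amplifies slightly at each step, the connections at both ends can be
very weak, and the modification is small in norm. What leaves the bridge is
never seen again by $\varphi$, so a suitable power of the new operator can be
computed exactly.

With finitely many bridges we shall bring close to $y$ every vector $x$ of a
large ball for which $\varphi(x)$ is not too small, up to an error which tends
to $0$ for fixed $x$. This involves finitely many powers, and so it survives
all later modifications if these are small enough. It will then remain to
produce sufficiently many pairs $(\varphi,y)$.

\subsection{Admissible operators}
Theorem \ref{main} is invariant under isomorphisms. After grouping the copies
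of $Z$ we may thus assume that
\begin{equation}\label{space}
X=Y\oplus Z^1\oplus Z^2\oplus Z^3\oplus\cdots,
\end{equation}
where $Y$ is a separable Banach space, possibly $\{0\}$, and $Z^L$ is the sum
of $L$ copies of $Z$. Either all the sums are $\ell_p$-sums or all are
$c_0$-sums. We call $Z^L$ the $L$-th \emph{block}, and label its copies of $Z$
by the \emph{indices} $i=(L,j)$, $1\le j\le L$. For $z\in Z$, the vector
$z^{(i)}\in X$ is $z$ placed in the copy $i$. For $z^*\in Z^*$, the functional
$z^{*(i)}\in X^*$ is $z^*$ applied to the coordinate $i$.

Let $\pi_m$ be the canonical projection onto
$X_m=Y\oplus Z^1\oplus\dots\oplus Z^m$. A vector or a subspace is
\emph{finitely supported} if it lies in some $X_m$, and a functional
$\varphi\in X^*$ is finitely supported if $\varphi=\varphi\pi_m$ for some $m$.
Subspaces and linear spans are not assumed to be closed. We write $M(y,T)$ for
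the linear span of $\Orb(y,T)$. We fix $z_0\in Z$ and $z_0^*\in Z^*$ with
$\|z_0\|=\|z_0^*\|=z_0^*(z_0)=1$, and denote by $D$ the linear span of all the
vectors $z_0^{(i)}$.

Let $S$ be the operator which vanishes on $Y$ and shifts each block:
\[
Sz^{(L,j)}=z^{(L,j+1)}\quad (j<L),\qquad Sz^{(L,L)}=0 .
\]
Since $\|S\|\le1$ and $S^m\pi_m=0$, we have
\begin{equation}\label{stable}
S^cx\to0\quad\text{as } c\to+\infty,\quad\text{for every }x\in X.
\end{equation}

An operator $T\in\BX$ is \emph{admissible} if there is an $m$ such that $T$
commutes with $\pi_m$, the operator $T\pi_m$ is nilpotent, and $T=S$ on
$\ker\pi_m$. Every larger $m$ then has the same properties. In particular, if
$y$ and $\varphi$ are finitely supported, then $T^dy=0$ and $\varphi T^d=0$ for
all large $d$.

A triple $(G,\varphi,y)$ is \emph{adapted} to $T$ if $G$ is a finitely
supported $T$-invariant subspace, $\varphi$ is a finitely supported functional
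vanishing on $G$, and $y\in G$. The subspace $G$ is the part of the space on
which the operator will be left unchanged.

\subsection{Construction of a bridge}

\begin{lemma}\label{bridge}
Let $(G,\varphi,y)$ be adapted to an admissible operator $T$, and let $d\ge1$
satisfy $T^dy=0$ and $\varphi T^d=0$. For every sufficiently large $L$ there is
an admissible operator $T'$, with $\|T'-T\|\to0$ as $L\to+\infty$, such that:
\begin{enumerate}
\item[(a)] $T'=T$ on $G$, $\ran(T'-T)\subseteq D+M(y,T)$, and
$\varphi T'^{\,j}=\varphi T^j$ for all $j\ge0$;
\item[(b)] for every $x\in X$,
\[
T'^{\,L+d}x=S^{L+d}x+\sum_{j=0}^{d-1}\varphi(T^jx)\,T^{d-1-j}y;
\]
\item[(c)] there are a vector $u$ with $M(u,T')\subseteq D+M(y,T)$, and a
finitely supported functional $\chi$ vanishing on $G+M(u,T')$, such that
$T'^{\,d}u=y$ and $\chi T'^{\,d}=\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $m$ as in the definition of admissibility, so large that $G\subseteq X_m$
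and $\varphi=\varphi\pi_m$. Let $L>m$ be such that $L\ge2d$ and $T^L\pi_m=0$.
Then $T^{L+d}=S^{L+d}$. Put $\rho=L^{2/(L-1)}$ and
\[
f_j=L^{-1}\rho^{\,j-1}z_0^{(L,j)},\qquad
f_j^*=L\rho^{1-j}z_0^{*(L,j)}\qquad(1\le j\le L),
\]
so that $\|f_1\|=\|f_L^*\|=1/L$. The formula $Qx=\sum_{j=1}^Lf_j^*(x)f_j$
defines a norm-one projection which commutes with $S$ and with $T$. Set
\[
T'x=Tx+(\rho-1)SQx+\varphi(x)f_1+f_L^*(x)y .
\]
Then $\|T'-T\|\le\rho-1+(\|\varphi\|+\|y\|)/L$, which tends to $0$. The first
two assertions of (a) are clear.

Extend the sequence $(f_j)$ by setting $f_{L+1+j}=T^jy$ for $j\ge0$. These new
vectors lie in $G$. Hence
\begin{equation}\label{chain}
T'f_j=f_{j+1}\quad\text{and}\quad\varphi(f_j)=0\qquad\text{for all }j\ge1,
\end{equation}
and $f_j=0$ for $j>L+d$. On the $T$-invariant subspace $\ker Q$ we have
$T'x=Tx+\varphi(x)f_1$, so that by induction on $n$
\begin{equation}\label{power}
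T'^{\,n}x=T^nx+\sum_{j=0}^{n-1}\varphi(T^jx)f_{n-j}\qquad(x\in\ker Q).
\end{equation}

We now check three identities: $\varphi T'^{\,n}=\varphi T^n$, the formula in
(b), and $f_d^*T'^{\,d}=\varphi$. On $\ker Q$ they follow from \eqref{power},
respectively by applying $\varphi$, by taking $n=L+d$ and using
$\varphi T^d=0$, and by taking $n=d$ and applying $f_d^*$. At the vectors
$f_1,\dots,f_L$ both sides of each identity vanish, by \eqref{chain} and
because $T=S$ on the $L$-th block. So the identities hold on $X$, and (a) and
(b) are proved.

For (c) take $u=f_{L+1-d}$ and $\chi=f_d^*$. As $L\ge2d$, the $T'$-orbit of $u$
consists of vectors $f_j$ with $j>d$, and $\chi$ vanishes on these and on $G$.

Finally $T'-T=\pi_L(T'-T)\pi_L$, and by (b) the operator $T'^{\,L+d}$ maps
$X_L$ into $M(y,T)$, on which $T'^{\,d}=T^d=0$. Thus $T'$ is admissible.
\end{proof}

\subsection{Bringing many vectors close to a given one}
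For $\varphi\in X^*$, $y\in X$ and $\eta>0$, consider the following property of
an operator $V\in\BX$:

\smallskip
\noindent $P(\varphi,y,\eta)$: \emph{whenever $\|x\|\le1/\eta$ and
$|\varphi(x)|\ge\eta$, there is an integer $c\ge1/\eta$ such that
$\|V^cx-S^cx-y\|<\eta$.}

\begin{proposition}\label{steer}
Let $(G,\varphi,y)$ be adapted to an admissible operator $T$, let $\eta>0$, and
let $\OO$ be an open neighbourhood of $T$. There are an admissible operator
$T'$ and an open set $\OO'$, with $T'\in\OO'\subseteq\OO$, such that
\[
T'=T\ \text{ on } G,\qquad \ran(T'-T)\subseteq D+M(y,T),
\]
and every operator in $\OO'$ has Property $P(\varphi,y,\eta)$.
\end{proposition}

\begin{proof}
Choose $d\ge1$ with $T^dy=0$ and $\varphi T^d=0$. Lemma \ref{bridge} gives an
admissible operator $R_0\in\OO$, together with $u$ and $\chi$ as in (c). Put
$U=M(u,R_0)$. We have $R_0^{2d}u=T^dy=0$ and $\chi R_0^{2d}=\varphi T^d=0$.
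Consequently, for each $v\in U$, the operator $R_0$, the triple $(G+U,\chi,v)$
and the integer $2d$ again satisfy the assumptions of Lemma \ref{bridge}.

We first select finitely many vectors $v$. To $x\in X$ associate the polynomial
\[
q_x(\zeta)=\sum_{j=0}^{2d-1}\chi(R_0^jx)\,\zeta^{2d-1-j},
\]
in which the coefficient of $\zeta^{d-1}$ is $\chi(R_0^dx)=\varphi(x)$. Let $K$
be the closure of the set
$\{q_x\ ;\ \|x\|\le1/\eta,\ |\varphi(x)|\ge\eta\}$ in the space of polynomials
of degree less than $2d$. It is compact, and each $q\in K$ can be written as
$q(\zeta)=\zeta^sh(\zeta)$ with $s<d$ and $h(0)\ne0$. Since $R_0$ is nilpotent
on $U$, the operator $h(R_0)$ is invertible on $U$. So there is a $v\in U$ with
$h(R_0)v=R_0^{d-s}u$, and then $q(R_0)v=y$. By compactness we obtain
$v_1,\dots,v_k\in U$ such that
\begin{equation}\label{net}
\text{for each $q\in K$ there is an $l$ with }\ \|q(R_0)v_l-y\|<\eta/2 .
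\end{equation}

For $l=1,\dots,k$ in turn, let $R_l$ be obtained by applying Lemma \ref{bridge}
to $R_{l-1}$, the triple $(G+U,\chi,v_l)$ and the integer $2d$. By (a) we have
at each stage $R_l=R_0$ on $G+U$ and $\chi R_l^j=\chi R_0^j$ for all $j$. So the
assumptions of the lemma remain satisfied, and (b) reads
\begin{equation}\label{exact}
R_l^{c_l}x=S^{c_l}x+q_x(R_0)v_l\qquad(x\in X)
\end{equation}
for some integer $c_l$. Put $\OO_0=\OO$. By taking the $l$-th bridge long
enough we ensure that $c_l\ge1/\eta$ and $R_l\in\OO_{l-1}$, and we then define
the open neighbourhood
\[
\OO_l=\{V\in\OO_{l-1}\ ;\ \|V^{c_l}-R_l^{c_l}\|<\eta^2/2\}
\]
of $R_l$. Let $T'=R_k$ and $\OO'=\OO_k$. By \eqref{net} and \eqref{exact},
every $V\in\OO'$ has Property $P(\varphi,y,\eta)$. Each of the $k+1$
perturbations vanishes on $G$, and has its range in $D+M(y,T)$ since this
subspace contains $U$.
\end{proof}

\section{Operators without non-trivial invariant closed subsets: proof of
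Theorem \ref{main}}\label{sec3}

Fix a dense sequence $(y_n)_{n\ge1}$ of finitely supported vectors of $X$, and
finitely supported functionals $x_n^*$ with $\|x_n^*\|\le1$ and
$x_n^*(y_n)=\|y_n\|$. Every $x\in X$ is the limit of a subsequence of $(y_n)$,
and therefore
\begin{equation}\label{norming}
\limsup_{n\to+\infty}|x_n^*(x)|=\|x\| .
\end{equation}

\subsection{A consequence of non-reflexivity}
We shall use Helly's lemma (see \cite[Section 1.9]{M}) in the following form:
if $z^{**}\in Z^{**}$ and $\Lambda\subseteq Z^*$ is finite, there is a $z\in Z$
with $\|z\|\le\|z^{**}\|+1$ such that $z^*(z)=z^{**}(z^*)$ for all
$z^*\in\Lambda$.

\begin{fact}\label{james}
There are a constant $C$, vectors $z_n\in Z$ with $\|z_n\|\le C$, and
functionals $z_n^*\in Z^*$ with $\|z_n^*\|\le1$, $n\ge1$, such that for every
$n\ge1$:
\begin{enumerate}
\item[(i)] $z_n^*(z_r)=0$ if $0\le r<n$, and $z_n^*(z_r)=1$ if $r\ge n$;
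\item[(ii)] $z_r^{*(i)}(y_n)=0$ for all $r\ge n$ and all indices $i$;
\item[(iii)] $x_n^*(z_r^{(i)})=x_n^*(z_n^{(i)})$ for all $r\ge n$ and all
indices $i$.
\end{enumerate}
\end{fact}

\begin{proof}
Choose $z^{**}\in Z^{**}$ with $\dist(z^{**},Z)>1$, and put $C=\|z^{**}\|+1$.
We define $z_r^*$ and $z_r$ by induction on $r\ge1$. Let $F\subseteq Z$ be the
span of $z_0,\dots,z_{r-1}$ and of all the $Z$-coordinates of $y_1,\dots,y_r$.
It is finite-dimensional, so $F^{\perp\perp}=F$, and by the Hahn--Banach
theorem the restriction of $z^{**}$ to $F^\perp$ has norm $\dist(z^{**},F)>1$.
Pick $z_r^*\in F^\perp$ with $\|z_r^*\|\le1$ and $z^{**}(z_r^*)=1$. Then let
$z_r$ be given by Helly's lemma, where $\Lambda$ consists of
$z_1^*,\dots,z_r^*$ and of the functionals $z\mapsto x_n^*(z^{(i)})$, $n\le r$,
only finitely many of which are non-zero. Properties (i)--(iii) follow at once.
\end{proof}

By (ii) and the density of $(y_n)$,
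\begin{equation}\label{null}
z_n^{*(i)}(x)\to0\quad\text{as }n\to+\infty,\quad
\text{for every $x\in X$ and every index $i$.}
\end{equation}
The subspaces
\[
E_n=\{x\in X\ ;\ z_r^{*(i)}(x)=0\text{ for all $r\ge n$ and all indices $i$}\},
\qquad n\ge1,
\]
are $S$-invariant and increase with $n$. By (i) and (ii),
\begin{equation}\label{En}
D\subseteq E_1,\qquad y_n\in E_n,\qquad z_n^{(i)}\in E_{n+1}.
\end{equation}

\subsection{Definition of the operator $T$}
We construct by induction admissible operators $T_n$, open balls $\Omega_n$
centred at $T_n$, and integers $L_1<L_2<\cdots$. We denote by $I_n$ the finite
set of indices of the blocks $L_1,\dots,L_n$. To each $i\in I_n$ will be
attached, once and for all, a finitely supported vector $w_i\in E_n$, and we
write
\[
g_{i,r}=w_i+z_r^{(i)},\qquad H_{N,r}=\spn[g_{i,r}\ ;\ i\in I_N].
\]
The spaces $H_{N,n}$ provide the target vectors at step $n$, while the spaces
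$H_{N,r}$, $r>n$, are kept in reserve for later steps.

At the beginning of step $n$ we know $T_n$, $\Omega_n$, the integers
$L_1,\dots,L_{n-1}$ and the corresponding vectors $w_i$, and we assume that
\begin{enumerate}
\item[(H1)] $\ran(T_n-S)\subseteq E_n$;
\item[(H2)] $H_{N,r}$ is $T_n$-invariant whenever $1\le N<n\le r$.
\end{enumerate}
We start with $T_1=S$ and any open ball $\Omega_1$ centred at $S$. Step $n$ has
three parts.

\medskip
$\bullet$ \textbf{Definition of the target vectors.}
Choose $L_n$ larger than its predecessors, and so large that $T_n^{L_n}y_n=0$
and $T_n=S$ on the $L_n$-th block. Put
\[
w_{(L_n,j)}=n\,T_n^{j-1}y_n\qquad(1\le j\le L_n).
\]
These vectors are finitely supported. They belong to $E_n$, which contains
$y_n$ and is $T_n$-invariant by (H1). For every $r$, the operator $T_n$ maps
$g_{(L_n,j),r}$ to $g_{(L_n,j+1),r}$ if $j<L_n$, and to $0$ if $j=L_n$. Hence
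(H2) also holds for $N=n$. For $1\le N\le n$ we set
\[
y_{N,n}=\frac1N\,g_{(L_N,1),n}=y_N+\frac1N\,z_n^{(L_N,1)},\qquad
G_{N,n}=H_{N,n}+\sum_{r>n}H_{n,r},
\]
the last sum being algebraic. Note that $y_{N,n}\in H_{N,n}$ and
\begin{equation}\label{close}
\|y_{N,n}-y_N\|\le C/N .
\end{equation}

\medskip
$\bullet$ \textbf{Definition of the functionals.}
For $i\in I_n$ put $a_{i,n}=x_n^*(g_{i,n})$, and let
\[
\varphi_{i,n}=z_n^{*(i)}-z_{n+1}^{*(i)},\qquad
\psi_n=x_n^*-\sum_{i\in I_n}a_{i,n}\,z_n^{*(i)} .
\]
For $1\le N\le n$, let
$\Phi_{N,n}=\{\psi_n\}\cup\{\varphi_{i,n}\ ;\ i\in I_n\setminus I_N\}$.
Lastly, set
\[
A_n=1+\sum_{k=1}^n\sum_{i\in I_k}|a_{i,k}|,\qquad \eta_n=2^{-n}/A_n .
\]

\begin{fact}\label{adapted}
If $1\le N\le n$ and $\varphi\in\Phi_{N,n}$, the triple
$(G_{N,n},\varphi,y_{N,n})$ is adapted to $T_n$.
\end{fact}

\begin{proof}
The subspace $G_{N,n}$ is $T_n$-invariant and contains $y_{N,n}$. Both
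$G_{N,n}$ and $\varphi$ are finitely supported, since $I_n$ is finite. Let
$i,i'\in I_n$ and $r,s\ge n$. As $w_{i'}\in E_n$, Fact \ref{james}(i) shows that
$z_s^{*(i)}(g_{i',r})$ equals $1$ if $i'=i$ and $r\ge s$, and $0$ otherwise.
Thus $\varphi_{i,n}(g_{i',r})=0$ unless $i'=i$ and $r=n$, so that
$\varphi_{i,n}$ vanishes on $G_{N,n}$ when $i\notin I_N$. Moreover, by Fact
\ref{james}(iii),
\[
\psi_n(g_{i,r})=x_n^*(g_{i,r})-a_{i,n}=x_n^*(z_r^{(i)}-z_n^{(i)})=0 .\qedhere
\]
\end{proof}

$\bullet$ \textbf{Definition of the operator $T_{n+1}$.}
Starting from $T_n$ and $\Omega_n$, we apply Proposition \ref{steer}, with
$\eta=\eta_n$, to each of the finitely many triples of Fact \ref{adapted}. Each
application starts from the operator and the open set produced by the previous
one. We treat first the triples with $N=n$, then those with $N=n-1$, and so on
down to $N=1$. Since
\[
G_{n,n}\supseteq G_{n-1,n}\supseteq\dots\supseteq G_{1,n},
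\]
the current operator still coincides with $T_n$ on $G_{N,n}$ when the turn of
$(G_{N,n},\varphi,y_{N,n})$ comes. So this triple is adapted to it, and the
orbit of $y_{N,n}$ under it lies in $H_{N,n}$. In particular the perturbation
made at this moment has its range in $D+H_{N,n}$, which is contained in
$E_{n+1}$ by \eqref{En}.

Let $T_{n+1}$ be the last operator obtained. We have just seen that it
satisfies (H1). It satisfies (H2) because it coincides with $T_n$ on $G_{1,n}$,
which contains $H_{N,r}$ whenever $N\le n<r$. To finish step $n$, let
$\Omega_{n+1}$ be an open ball centred at $T_{n+1}$, of radius at most
$2^{-n}$, whose closure lies in the last open set obtained, and hence in
$\Omega_n$.

\medskip
The closures of the balls $\Omega_n$ decrease to a single operator $T\in\BX$.
It belongs to all the open sets produced along the way, so that
\begin{equation}\label{final}
T\text{ has Property }P(\varphi,y_{N,n},\eta_n)
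\text{ whenever }1\le N\le n\text{ and }\varphi\in\Phi_{N,n}.
\end{equation}

\subsection{Proof of Theorem \ref{main}}
In order to use \eqref{final}, we have to know that the functionals of
$\Phi_{N,n}$ detect every non-zero vector.

\begin{proposition}\label{detect}
Let $x\in X$ be non-zero, and let $N\ge1$. For infinitely many $n\ge N$ there
is a $\varphi\in\Phi_{N,n}$ with $|\varphi(x)|\ge\eta_n$.
\end{proposition}

\begin{proof}
Otherwise there is an $n_0\ge N$ such that $|\varphi(x)|<\eta_n$ for all
$n\ge n_0$ and $\varphi\in\Phi_{N,n}$. Let $n\ge n_0$ and
$i\in I_n\setminus I_N$. Then $\varphi_{i,r}\in\Phi_{N,r}$ for all $r\ge n$,
and \eqref{null} gives
\[
|z_n^{*(i)}(x)|=\Bigl|\sum_{r\ge n}\varphi_{i,r}(x)\Bigr|
\le\sum_{r\ge n}\eta_r\le\frac{2^{1-n}}{A_n}.
\]
Since $|\psi_n(x)|<\eta_n$ and $|a_{i,n}|\le\|w_i\|+C$, it follows that
\[
|x_n^*(x)|\le|\psi_n(x)|+\sum_{i\in I_n}|a_{i,n}|\,|z_n^{*(i)}(x)|
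\le\eta_n+2^{1-n}+\sum_{i\in I_N}(\|w_i\|+C)\,|z_n^{*(i)}(x)| .
\]
The finite set $I_N$ does not depend on $n$, so the right-hand side tends to
$0$ by \eqref{null}. This contradicts \eqref{norming}.
\end{proof}

Let now $x\ne0$ and $N\ge1$. Take $n$ as in Proposition \ref{detect}, with
$2^n\ge\|x\|$. By \eqref{final} and \eqref{close} there is an integer
$c\ge2^n$ such that
\[
\|T^cx-y_N\|\le\|S^cx\|+\eta_n+C/N .
\]
As $n$ can be taken arbitrarily large, \eqref{stable} yields
$\dist(y_N,\Orb(x,T))\le C/N$. This holds for every $N$, and every vector of
$X$ is the limit of a subsequence of $(y_N)$. Hence $\Orb(x,T)$ is dense in
$X$, and Theorem \ref{main} is proved. \qed

\section{Final remarks}\label{sec4}

\subsection{The operator is a small compact perturbation of $S$}
Every bridge is a perturbation of finite rank, and the radius of $\Omega_1$ is
arbitrary. So on the space \eqref{space} the operator $T-S$ is compact, and its
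norm can be made as small as we wish.

\subsection{The role of non-reflexivity}
Non-reflexivity was used only in Fact \ref{james}, but operators of the present
kind cannot do without it. Indeed the powers of a compact perturbation $T$ of a
contraction have essential norm at most $1$. On a complex reflexive space,
Lomonosov's inequality \cite{L} then provides a non-zero vector $x$ and a
non-zero functional $x^*$ such that the sequence $(x^*(T^nx))_{n\ge0}$ is
bounded (see \cite[Section 7.2]{GR}), and such an $x$ is not hypercyclic.

\begin{thebibliography}{99}

\bibitem{B} C. Badea, \emph{Hilbert space operators with prescribed power
bounds and no non-trivial closed invariant subsets}, preprint (2026),
arXiv:2612.37598.

\bibitem{BCNV} C. Badea, F. Calderaro, W. Noor and L. Viana Reis, \emph{A
Hilbert space counterexample to the invariant subset problem}, preprint (2026),
arXiv:2612.17942.

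\bibitem{BM} F. Bayart and \'E. Matheron, \emph{Dynamics of linear operators},
Cambridge University Press, 2009.

\bibitem{C} Claude (Anthropic), \emph{A counterexample to the invariant
subspace problem on $\ell^2$}, preprint (2026), Hexagon 2612.00240v1.

\bibitem{E} P. Enflo, \emph{On the invariant subspace problem for Banach
spaces}, Acta Math. \textbf{158} (1987), 213--313.

\bibitem{GR1} S. Grivaux and M. Roginskaya, \emph{On Read's type operators on
Hilbert spaces}, Int. Math. Res. Not. (2008), Art. ID rnn083.

\bibitem{GR} S. Grivaux and M. Roginskaya, \emph{A general approach to Read's
type constructions of operators without non-trivial invariant closed
subspaces}, Proc. London Math. Soc. \textbf{109} (2014), 596--652;
arXiv:1301.6143.

\bibitem{J} R. C. James, \emph{Weak compactness and reflexivity}, Israel J.
Math. \textbf{2} (1964), 101--119.

\bibitem{L} V. Lomonosov, \emph{An extension of Burnside's theorem to
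infinite-dimensional spaces}, Israel J. Math. \textbf{75} (1991), 329--339.

\bibitem{M} R. E. Megginson, \emph{An introduction to Banach space theory},
Springer, 1998.

\bibitem{R} C. J. Read, \emph{A solution to the invariant subspace problem},
Bull. London Math. Soc. \textbf{16} (1984), 337--401.

\bibitem{R1} C. J. Read, \emph{A solution to the invariant subspace problem on
the space $\ell_1$}, Bull. London Math. Soc. \textbf{17} (1985), 305--317.

\bibitem{R3} C. J. Read, \emph{The invariant subspace problem for a class of
Banach spaces, 2: hypercyclic operators}, Israel J. Math. \textbf{63} (1988),
1--40.

\bibitem{R2} C. J. Read, \emph{The invariant subspace problem on some Banach
spaces with separable dual}, Proc. London Math. Soc. \textbf{58} (1989),
583--607.

\bibitem{Si} G. Sirotkin, \emph{A modification of Read's transitive operator},
J. Operator Theory \textbf{55} (2006), 153--167.

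\bibitem{Sl} W. \'Sliwa, \emph{An explicit example concerning the invariant
subspace problem for Banach spaces}, Rocky Mountain J. Math. \textbf{40}
(2010), 627--641.

\bibitem{T} T. Tao, \emph{A motivated explanation of the negative solution to
the invariant subspace problem}, preprint (2026), arXiv:2612.21477.

\end{thebibliography}

\end{document}
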